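\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\EF}{\mathsf{EF}}
\newcommand{\Fp}{\mathsf{F}^{-1}}
\newcommand{\TL}{\EF+\Fp}
\newcommand{\FO}{\mathrm{FO}^2(<)}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Pure}{\mathrm{Pure}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\reach}{\sqsubseteq}

\title{Separation for two-way unary temporal logic\\ and two-variable logic over trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The temporal logic $\TL$ speaks about descendants and ancestors in finite
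unranked trees. Boja\'nczyk showed that it is decidable whether a regular tree
language is definable in this logic. We show that it is also decidable, and
\textsc{ExpTime}-complete, whether two regular languages can be separated by a
formula. We then decide separation, and hence definability, in three cases that
he left open: for unary queries, for the extension that counts incomparable
descendants, and for two-variable first-order logic with the descendant order.
\end{abstract}

\section{Introduction}

The \emph{separation problem} for a logic asks, given two finite automata,
whether some formula holds in every input accepted by the first automaton and in
no input accepted by the second. A language is definable precisely when it can
be separated from its complement, so an algorithm for separation yields a
decidable characterization of the logic. It also describes what the logic can
observe about languages that it cannot define.

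Over words, separation is decidable for first-order logic \cite{Hen,PZ16} and
for its two-variable fragment \cite{PRZ,PZ18}. The latter has the same power as
temporal logic with the operators ``sometime in the future'' and ``sometime in
the past'' \cite{EVW}.

Over trees, positive results are scarce. Separation is decidable for piecewise
testable languages \cite{GS} and for modal logic \cite{JK}, and it is
undecidable for deterministic tree-walking automata \cite{Boj17}. We know of no
separation algorithm for a tree logic that can freely nest moves to descendants
and to ancestors.

The simplest such logic is $\TL$. Boja\'nczyk \cite{Boj09} proved that
definability in it is decidable. He left open the corresponding question for
unary queries of $\TL$, for the extension by operators $\EF^k$ that count
incomparable descendants, and for two-variable first-order logic $\FO$ with the
descendant order. Our main result, Theorem~\ref{thm:main}, decides separation in
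all four cases and determines its complexity for $\TL$. As far as we know, even
definability was open in the last three. The theorem does not cover the child
relation; see Section~\ref{sec:closing}.

Section~\ref{sec:why} explains the approach and its sources, and
Section~\ref{sec:defs} has the definitions. The algorithm is given in
Section~\ref{sec:algo} and analysed in
Sections~\ref{sec:correct}--\ref{sec:complexity}. The three extensions follow.

\section{Why trees need a new algorithm}\label{sec:why}

\subsection{The word analogy}
The algorithm for words in \cite{PZ18} computes the sets of automaton behaviours
that the logic cannot tell apart. Besides products it has one rule: between two
idempotents that use the same letters, any word over these letters is invisible.

In a tree, an invisible region can branch, and whole subtrees hang from it. We
replace the two idempotents by two different devices. Below the region, a
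reachability order on the computed sets supplies loops that repeat everything
found in the region. Above the region, all paths must be handled at once, and we
use a greatest fixpoint.

\subsection{Earlier work on trees}
From \cite{Boj09} we take the antichain composition principle and two ways of
cutting a tree: bottom-up along a reachability order, and top-down at the first
occurrence of a label. Place and Segoufin \cite{PS} decided definability for
two-variable logic with the descendant and sibling orders, and for variants with
other sibling modalities. Their saturated contexts play the role of our deep
contexts. Those logics can inspect the siblings of a node, which $\FO$ cannot.
Blumensath and L\'edl \cite{BL} decided definability for $\EF$ with counting but
without $\Fp$. The method of approximating behaviours from above by sets comes
from the work on words \cite{Hen,PZ16,PZ18}.

\section{Basic definitions}\label{sec:defs}

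\subsection{Trees and forests}
An alphabet consists of leaf labels and inner labels, which are disjoint. A
\emph{tree} is a leaf label, or has the form $bt$ for an inner label $b$ and a
forest $t$. A \emph{forest} is a nonempty sequence $t_1+\dots+t_k$ of trees. It
is \emph{flat} if it has no inner nodes. A \emph{context} $p$ is a forest with
one leaf replaced by a hole $\Box$, and $ps$ is the result of putting $s$ in the
hole. The ancestors of the hole form the \emph{main path}. Ancestors and
descendants are always proper, and ``below $x$'' means ``a descendant of $x$''.

\subsection{The logic}
Formulas of $\TL$ are built from labels by boolean connectives and the operators
$\EF\varphi$ (some descendant satisfies $\varphi$) and $\Fp\varphi$ (some
ancestor does). A \emph{sentence} is a boolean combination of statements ``some
node satisfies $\varphi$''. Sentences define the forest-definable languages of
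\cite{Boj09}. On trees they have the same power as formulas evaluated in the
root, so our results apply to tree languages as well.

The \emph{$0$-type} of a node is its label. Its \emph{$(n+1)$-type} consists of
its label, the set of $n$-types of its ancestors, and the set of $n$-types of
its descendants. Forests are \emph{$n$-equivalent} if the same $n$-types occur
in them. A language is definable if and only if it is a union of
$n$-equivalence classes for some $n$.

Languages $L_1,\dots,L_k$ are \emph{separable} if there are definable languages
$K_i\supseteq L_i$ with empty intersection. Equivalently, for some $n$ no
$n$-equivalence class meets all of them. For $k=2$ this is the usual notion. For
general $k$ it is a form of the covering problem of \cite{PZ18}.

\subsection{Two composition principles}
Suppose that the leaves of a forest are replaced by forests. The \emph{origin}
of a node $z$ of the result is the node that it comes from. If the origin is a
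leaf, the \emph{offset} of $z$ is its $n$-type in the inserted forest.

\begin{lem}[Substitution]\label{lem:subst}
Let $s,t$ be $n$-equivalent. Replace their leaves by forests, so that leaves
with the same label receive $n$-equivalent forests. Then the $n$-type of a node
in either result is determined by the $n$-type of its origin and its offset. In
particular, the results are $n$-equivalent.
\end{lem}
\begin{proof}
Use induction on $n$. An ancestor or descendant with the same origin is matched
inside the inserted forest. For one with a different origin, first match the
origin; equivalent inserted forests then offer the same offsets.
\end{proof}

Suppose next that a formula selects an antichain in $t$, and that $\pi$ maps
trees to a finite set of leaf labels and is constant on $m$-equivalence classes
for some $m$. To \emph{squash} $t$ is to replace each subtree $s$ with a selected
root by the leaf $\pi(s)$. We write $\hat t$ for the result. Each node of $t$
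has an image in $\hat t$, namely itself or the leaf that replaces it.

\begin{lem}[Squashing, after \cite{Boj09}]\label{lem:squash}
For every $n$ there is $n'$ such that the $n'$-type of a node of $t$ determines
the $n$-type of its image and, if the node lies in a replaced subtree, its
$n$-type in that subtree.
\end{lem}
\begin{proof}
Formulas about a replaced subtree are simulated by restricting $\Fp$ to the
nodes at or below the antichain. This defines the new labels. Formulas about
$\hat t$ are then simulated by restricting $\EF$ to the nodes that are not below
the antichain.
\end{proof}

\subsection{Automata and pointlike values}
An automaton has a finite set $Q$ of states. Subsets of $Q\times Q$ are called
\emph{values}, and $R$ is the set of values. The automaton gives a value
$\rho(a)$ to each leaf label, and a map $b:R\to R$ to each inner label. This map
is specified on singletons and extended by taking unions. We put
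$\rho(bt)=b(\rho(t))$, and $\rho(s+t)$ is the composition of the relations
$\rho(s)$ and $\rho(t)$. A forest is accepted if its value contains an accepting
pair. Nondeterministic automata for unranked trees, and finite forest algebras,
can be converted to this form in polynomial time.

For a set $K$ of forests, $\rho(K)$ is the union of their values. A \emph{family
of rank $n$} is a nonempty set $K$ of pairwise $n$-equivalent forests. It
\emph{realizes} $r$ if $r\subseteq\rho(K)$. A value is \emph{pointlike} if it is
realized by families of every rank.

Given automata for $L_1,\dots,L_k$, take their disjoint union. Since $R$ is
finite, the languages are inseparable if and only if some pointlike value
contains an accepting pair of each automaton. So it suffices to compute the
pointlike values.

\section{The algorithm and the main result}\label{sec:algo}

The algorithm is recursive, and its leaves stand for whole forests. From now on
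leaf labels are called \emph{letters}, and there are two kinds. A \emph{live
letter} is an element of $R$ and is its own value. A \emph{side letter} is a
formal copy of an element of $R$.

An \emph{instance} $(B,A,P_0)$ consists of inner labels $B$, side letters $A$
and live letters $P_0$. A forest is \emph{admissible} for it if it uses only
these labels, contains a live letter, and has a live letter below every inner
node. The input is the instance with no side letters, whose live letters are the
values $\rho(a)$. By Lemma~\ref{lem:subst}, identifying leaf labels of equal
value does not change the pointlike values.

For a set $S$ of letters, let $F_S$ be the set of flat forests whose set of
labels is exactly $S$, and put $\Sigma S=\rho(F_S)$. Note that $F_S$ is a family
of every rank.

The procedure $\Sat(B,A,P_0)$ maintains a set $P$ of live letters and a preorder
$\reach$ on $P$. Initially these are $P_0$ and equality. A \emph{component} is an
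equivalence class $G$ of $\reach$. For a component $G$ define
\begin{align*}
B_G&=\{b\in B: b(g)\in G\text{ for some }g\in G\},\\
A_G&=\textstyle\bigcup\{S\setminus G: S\subseteq A\cup P,\ S\cap G\ne\emptyset,\ \Sigma S\in G\}.
\end{align*}
A forest is \emph{pure} (for $G$) if it is admissible for $(B_G,A_G,G)$, where
all letters of $A_G$ are treated as side letters.

The procedure applies the following rules until nothing changes, keeping $\reach$
reflexive and transitive. It then returns the downward closure $\down P$.
\begin{enumerate}[(R1)]
\item For $p\in P$ and $b\in B$, add $b(p)$ to $P$ and put $p\reach b(p)$.
\item For $S\subseteq A\cup P$ that meets $P$, add $\Sigma S$ to $P$ and put
$p\reach\Sigma S$ for all $p\in S\cap P$.
\item If $B\neq\emptyset$ and $G$ is a component, add each $y\in\Pure(G)$ to $P$
and put $g\reach y$ for all $g\in G$.
\end{enumerate}
If $B_G\ne B$, then $\Pure(G)$ is $\Sat(B_G,A_G,G)$. If $B_G=B$, it is the limit
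$\Top(G)$ of the decreasing sequence
\begin{equation}\label{eq:top}
\Y_0=\down Y,\qquad
\Y_{i+1}=\Y_i\cap\bigcap_{b\in B}\Sat\big(B\setminus\{b\},\,A_G,\,G\cup b(\Y_i)\big),
\end{equation}
where $Y$ is the union of the values of all pure forests. The values $\Sigma S$
and $Y$ are computable, since they come from regular sets of forests. Every
recursive call has fewer inner labels, so the procedure terminates.

A \emph{bound} on a set $F$ of forests is a function $\pi:F\to R$ that is
constant on $m$-equivalence classes for some $m$ and satisfies
$\rho(t)\subseteq\pi(t)$.

\begin{prop}[Correctness]\label{prop:correct}
Every value returned by $\Sat(B,A,P_0)$ is realized by families of admissible
forests of every rank.
\end{prop}

\begin{prop}[Completeness]\label{prop:complete}
There is a bound on the admissible forests whose values are all returned by
$\Sat(B,A,P_0)$.
\end{prop}

A bound is constant on every family of high enough rank. Hence, on the input
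instance, $\Sat$ returns exactly the pointlike values. This gives the
decidability in the first item of our main theorem.

\begin{thm}\label{thm:main}
Consider regular languages of finite unranked trees or forests, given by
nondeterministic automata.
\begin{enumerate}[(1)]
\item Separation for $\TL$ is \textsc{ExpTime}-complete. The upper bound holds
for any number of languages, and the lower bound holds for two.
\item Separation of any number of languages is decidable for $\TL$ extended with
the operators $\EF^k$, and for $\FO$.
\item Separation of any number of regular unary queries on trees is decidable
for $\TL$.
\end{enumerate}
\end{thm}

\begin{cor}
It is decidable whether a regular language is definable in $\FO$, whether it is
definable in $\TL$ with counting, and whether a regular unary query is definable
in $\TL$.
\end{cor}

\section{Correctness}\label{sec:correct}

We prove Proposition~\ref{prop:correct} by induction on $|B|$. We show that two
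invariants hold throughout a call.
\begin{enumerate}[({I}1)]
\item Each $p\in P$ is realized, at every rank, by a family of forests
admissible for $(B,A,P_0)$.
\item If $p\reach q$, then $q$ is realized, at every rank, by a family of forests
that are admissible for $(B,A,P)$ and contain the letter $p$.
\end{enumerate}

Write $K[p\mapsto K']$ for the set of forests obtained from members of $K$ by
replacing each leaf $p$, independently, by a member of $K'$. Suppose that $K$
and $K'$ have rank $n$ and that $K'$ realizes $p$. Then $K[p\mapsto K']$ has rank
$n$ by Lemma~\ref{lem:subst}. It realizes whatever $K$ does, because evaluation
distributes over unions.

So (I2) survives transitive closure, and (I1) holds for a new element once it is
realized over the previous $P$. It therefore suffices to give, for each rule,
the families required by (I2), using only the previous $P$.

For (R1) take $\{bp\}$, and for (R2) take $F_S$. For (R3) it is enough that the
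family contains some letter of $G$, since (I2) then lets us substitute for that
letter and obtain any other. If $B_G\neq B$, the induction hypothesis gives
families of pure forests, and these will do.

For the rest of the section, fix a component $G$ with $B_G=B\ne\emptyset$, a
letter $*\in G$, and a rank $n$. Put $N=n+1$.

\subsection{Expansions}
For $g,h\in G$, invariant (I2) gives a family $D(g,h)$ of rank $n$ that realizes
$g$ and whose members contain $h$. Put $C_g=D(g,*)$. Each of the following
families realizes $*$, and its members contain $*$:
\begin{itemize}
\item for each $g\in G$, the family $D(*,g)[g\mapsto C_g]$;
\item for each $b\in B$, the family $D(*,h)[h\mapsto bC_g]$, where $g$ and
$h=b(g)$ are chosen in $G$;
\item for each $a\in A_G$, the family $D(*,h)[h\mapsto F_S[g\mapsto C_g]]$, where
$a\in S$, $g\in S\cap G$ and $h=\Sigma S\in G$.
\end{itemize}
Substitute these families into one another for $*$, and call the result
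$\Lambda$. Put
\[
\Lambda^0=\{*\},\qquad \Lambda^{i+1}=\Lambda[*\mapsto\Lambda^i],\qquad
E_g=C_g[*\mapsto\Lambda^N].
\]
The family $E_g$ has rank $n$ and realizes $g$. An \emph{expansion} of a pure
forest is obtained by replacing each leaf $g\in G$ by a member of $E_g$.

\subsection{Deep holes}
A context $p$ is \emph{pure} if $p*$ is pure. A path from a root is \emph{deep}
if it begins with $N$ consecutive segments, each containing every label of $B$.
We write $x_j$ for the last node of the $j$-th segment. A context is deep if its
main path is.

\begin{lem}\label{lem:deep}
Let $p$ be a deep pure context, let $s,s'$ be pure forests, and let $t,t'$ be
expansions of $ps,ps'$. Let $z,z'$ be nodes of $t$ or $t'$, with the same offset
if their origins are leaves.
\begin{enumerate}[(i)]
\item If $z,z'$ have the same origin in $p$, they have the same $n$-type.
\item If their origins are below $x_N$ and have the same label, they have the
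same $n$-type.
\item Every $n$-type that occurs below $x_N$ in $t$ or $t'$ also occurs inside
the expansion of each $G$-leaf below $x_N$.
\end{enumerate}
In particular, $t$ and $t'$ are $n$-equivalent.
\end{lem}

We first use the lemma to finish the proof of Proposition~\ref{prop:correct}.
Introduce a new live letter, called a \emph{port}, for each element of
$\Top(G)$.

Let $y\in\Top(G)$ and $b\in B$. By \eqref{eq:top} and the induction hypothesis,
$y$ is realized by a family of rank $n$ with live letters in $G\cup b(\Top(G))$.
Replace each live letter outside $G$ by a tree $by'$ of the same value, where
$y'$ is a port. Now every port is below a $b$. Repeat this at the ports, letting
$b$ run $N$ times through $B$. The result is a family $T_y$ of rank $n$ that
realizes $y$, is admissible with side letters $A_G$ and with $G$ and the ports as
live letters, and has a deep path to every port.

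A \emph{$y$-forest} is obtained from a member of $T_y$ by replacing the ports
with arbitrary pure forests and then expanding.

All $y$-forests are $n$-equivalent. Indeed, by Lemma~\ref{lem:deep} we can change
the contents of the ports to $*$, one port at a time, and then
Lemma~\ref{lem:subst} applies. The $y$-forests realize $y$, because every port
has a value contained in $Y$ and each $E_g$ realizes $g$. They are admissible for
$(B,A,P)$ and contain $*$. This is the family required for (R3).

\subsection{Proof of Lemma~\ref{lem:deep}}\label{sec:game}
Choose $c_g\in C_g$ for each $g$, and choose $\lambda\in\Lambda$ built with $c_g$
at every use of $C_g$. Define $\lambda^i$ in the same way as $\Lambda^i$. By
Lemma~\ref{lem:subst}, we may assume that every leaf $g$ is expanded to
$c_g[*\mapsto\lambda^N]$. We may also assume that nodes with equal offsets are
the same node of this forest.

Call a subtree \emph{dead} if it is maximal among the subtrees without $*$. By
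construction, each dead subtree of each $c_g$, and each letter of $A_G$, is a
dead subtree of $\lambda$. Moreover, each $b\in B$ labels an ancestor of $*$ in
$\lambda$. By Lemma~\ref{lem:subst} again, we may treat dead subtrees as single
letters.

We now have $t=u[*\mapsto\lambda^N]$ and $t'=u'[*\mapsto\lambda^N]$, where
$u,u'$ arise from $ps,ps'$ by inserting the forests $c_g$. In $u$, $u'$ and
$\lambda$ every inner node has a $*$ below it, and every label of $u$ and $u'$
occurs in $\lambda$. The nodes with origin in $p$ form the \emph{common part} of
$t$ and $t'$. The other nodes form their \emph{hole parts}.

Let $0\le j\le N$. The following definitions are given for $t$ and apply equally
to $t'$.
\begin{itemize}
\item A node is \emph{$j$-high} if it is an inner node of
$u[*\mapsto\lambda^{N-j}]$.
\item A node is \emph{$j$-generic} if it is $j$-high and, when $j\ge1$, below
$x_j$.
\item A \emph{$j$-store} is a copy of $\lambda^j$ inserted at a leaf $*$ of
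$u[*\mapsto\lambda^{N-j}]$ that lies below $x_j$.
\end{itemize}
There is a $j$-store below every $j$-generic node, and there is one in each hole
part. Two nodes are \emph{$j$-linked} if
\begin{enumerate}[(a)]
\item they are the same node of the common part; or
\item they are $j$-generic and have the same label; or
\item they correspond under an isomorphism between two subtrees whose roots have
$j$-generic parents.
\end{enumerate}
Nodes that are $j$-linked are also $(j-1)$-linked.

\medskip\noindent\emph{Claim.} For $j\ge1$, every node $z$ below $x_j$ is
$(j-1)$-linked to some node in any given $j$-store.

\smallskip
The store is a copy of $\lambda$ with $\lambda^{j-1}$ inserted at each $*$. The
inner nodes of this copy of $\lambda$ are $(j-1)$-generic, and so is the parent
of the store. If $z$ is $(j-1)$-high, use (b). Otherwise $z$ comes from a leaf of
$u[*\mapsto\lambda^{N-j+1}]$, or of its counterpart for $u'$. This leaf has a
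$(j-1)$-generic parent, and the copy of $\lambda$ has a leaf with the same label.
So (c) applies, and the claim is proved.

\medskip
We show by induction on $j$ that $j$-linked nodes $y,y'$ have the same $j$-type.
Their labels agree. Given an ancestor or descendant $z$ of $y$, we must find a
$(j-1)$-linked ancestor or descendant of $y'$. If $z$ is in the common part in
case (a), or in the subtree in case (c), take the corresponding node. The
remaining possibilities are these.
\begin{itemize}
\item $z$ is a descendant, in case (a) or (b). Apply the claim to a store in the
hole part in case (a), and to a store below $y'$ in case (b).
\item $z$ is an ancestor, in case (b) or (c), and is not below $x_j$. Then $z$ is
also an ancestor of $y'$, and we take $z$ itself.
\item $z$ is an ancestor, in case (b) or (c), and is below $x_j$. Then $z$ is
$j$-generic. Take a node with the same label in the $j$-th segment. It is a
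$(j-1)$-generic ancestor of $y'$.
\end{itemize}

The nodes in (i) are $n$-linked by (a), and those in (ii) by (b) or (c). Item
(iii) follows from the claim with $j=N$. Finally, (i) and (iii) show that $t$ and
$t'$ are $n$-equivalent, since both $s$ and $s'$ contain a $G$-leaf. \qed

\section{Completeness}\label{sec:complete}

We prove Proposition~\ref{prop:complete} by induction on $|B|$. Let $P$ and
$\reach$ be as at the end of the call, so that they are closed under the rules.

The intersection of two bounds is a bound. If $\pi$ is a bound, then so is
$bt\mapsto b(\pi(t))$. By Lemma~\ref{lem:squash}, bounds also \emph{compose}: if
subtrees are squashed according to one bound, and $\pi'$ is a bound on the
squashed forests, then $t\mapsto\pi'(\hat t)$ is a bound.

\subsection{Pure forests}
\begin{lem}\label{lem:pure}
If $B\ne\emptyset$ and $G$ is a component, there is a bound on the pure forests
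with values in $\Pure(G)$.
\end{lem}
\begin{proof}
If $B_G\neq B$, this is the induction hypothesis. Otherwise we construct a bound
into each $\Y_i$. For $\Y_0$ take the constant $Y$.

Let $\pi$ be a bound into $\Y_i$, and let $b\in B$. In a pure forest, select the
topmost nodes with label $b$. Their subtrees have the form $bt$ with $t$ pure,
and we squash each of them to $b(\pi(t))$. The result is admissible for
$(B\setminus\{b\},A_G,G\cup b(\Y_i))$. The induction hypothesis therefore gives a
bound $\pi_b$ on the pure forests, with values in the output for this instance.

All the sets in \eqref{eq:top} are downward closed. Hence the intersection of
$\pi$ and all the $\pi_b$ is a bound into $\Y_{i+1}$.
\end{proof}

\subsection{Climbing through the components}
List the components as $G_1,\dots,G_m$, so that $G_i\reach G_j$ implies
$i\le j$. Put $P_i=G_i\cup\dots\cup G_m$, which is upward closed for $\reach$. A
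forest over $B$ and $A\cup P$ is \emph{$i$-admissible} if it contains a letter of
$P_i$ and has one below every inner node.

We show by downward induction on $i$ that there is a bound on the $i$-admissible
forests with values in $P_i$. The case $i=1$ proves the proposition, and the case
$i=m+1$ is vacuous. Let $G=G_i$, and let $t$ be $i$-admissible. We proceed in
three steps.

\smallskip\noindent\emph{Step 1.} Whether the subtree of a node is pure can be
tested by a formula. Squash the maximal pure subtrees that are not leaves, using
Lemma~\ref{lem:pure}. By (R3), the new letters are in $P_i$. Every remaining
inner node had an impure subtree in $t$.

\smallskip\noindent\emph{Step 2.} Select the lowest remaining inner nodes. The
subtree of such a node is $bf$ with $f\in F_S$, for a set $S$ that meets $P_i$.
Squash it to $b(\Sigma S)$, which is in $P_i$ by (R1) and (R2).

We claim that $b(\Sigma S)\notin G$. Suppose otherwise. Then $\Sigma S\in G$ and
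$S\cap P_i\subseteq G$, since these elements are in $P_i$ and precede an element
of $G$. Hence $b\in B_G$ and $S\subseteq G\cup A_G$. So in $t$, every child of the
node is a leaf from $G\cup A_G$ or the root of a pure tree, and the node has a
$G$-leaf below it. Its subtree in $t$ was therefore pure, a contradiction. Thus
the letters created in this step are in $P_{i+1}$.

\smallskip\noindent\emph{Step 3.} If the forest is now flat, its set $S$ of
labels meets $P_i$, and we return $\Sigma S\in P_i$. Otherwise every inner node
has below it a letter created in Step 2. The forest is then $(i+1)$-admissible,
and we use the bound for $i+1$.

\smallskip
The case distinction is definable and bounds compose, so the three steps define a
bound into $P_i$. \qed

\section{Complexity}\label{sec:complexity}

\subsection{Upper bound}
Rule (R2) ranges over doubly exponentially many sets. Call $S$ \emph{small} if
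$|S|\le|Q|^2+2$.

\begin{lem}\label{lem:small}
Any two letters of a set $S$ belong to a small set $S'\subseteq S$ with
$\Sigma S\subseteq\Sigma S'$.
\end{lem}
\begin{proof}
For each pair of states that occurs in the value of a letter of $S$, put one such
letter in $S'$. Add the two given letters. Consider a run on a forest of $F_S$.
Replace each letter outside $S'$ by the letter chosen for the pair that the run
uses there. We obtain a run with the same endpoints on a forest of $F_{S'}$.
\end{proof}

Restrict (R2) and the definition of $A_G$ to small sets. The correctness proof is
unchanged. In Steps 2 and 3, replace $S$ by a small $S'$ from
Lemma~\ref{lem:small} that contains a letter of $P_i$ and, if $S$ has one, a
letter outside $G\cup A_G$. Then $\Sigma S'\in G$ still implies
$S\subseteq G\cup A_G$, so the completeness proof also goes through.

We have $|R|=2^{|Q|^2}$, and every call has at most $(|B|+1)|R|$ letters, where
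$B$ is the input alphabet. So there are exponentially many small sets, and each
$\Sigma S$ and $Y$ can be computed in exponential time. A call changes $P$ or
$\reach$ at most $|R|+|R|^2$ times, and \eqref{eq:top} stabilizes within $|R|$
steps. Hence a call makes $(|B|\,|R|)^{O(1)}$ recursive calls. The recursion has
depth at most $|B|$, so the total time is exponential.

\subsection{Lower bound}
We adapt the usual proof that intersection of tree automata is hard \cite{Sei}.
Take an alternating machine that uses $\ell$ tape cells on its input, with $\ell$
polynomial, and halts on all branches. Acceptance for such machines is
\textsc{ExpTime}-hard \cite{CKS}.

A label records a state, a head position, a guess for the symbol under the head,
and the transition just taken. Let $L_0$ be the set of trees that are accepting
computations provided the guesses are believed. For $1\le i\le\ell$, let $L_i$ be
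the set of trees in which, on every path, each guess at position $i$ is the
symbol last written there, or the initial symbol if none was written. Each of
these languages has an automaton of polynomial size. So do
\[
K=\{t_0+\dots+t_\ell: t_i\in L_i\}\qquad\text{and}\qquad K'=\{\text{all trees}\}.
\]

If the machine accepts, some tree $t$ lies in every $L_i$. Then $t+\dots+t\in K$
is $n$-equivalent to $t\in K'$ for all $n$, so the languages are inseparable.

Conversely, suppose that all branches of the machine visit fewer than $d$
configurations. For large $n$, the $n$-type of a root determines the label
sequences of the paths of length at most $d$ that start there. If
$t_0+\dots+t_\ell\in K$ is $n$-equivalent to a single tree, then all the $t_i$
have the same such sequences. Hence the guesses in $t_0$ are correct up to depth
$d$. It follows that $t_0$ has depth less than $d$ and is an accepting
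computation.

So $K$ and $K'$ are separable if and only if the machine rejects. Adding a common
root gives tree languages. This proves item (1) of Theorem~\ref{thm:main}.

\section{Counting}\label{sec:counting}

The formula $\EF^k\varphi$ says that there are $k$ pairwise incomparable
descendants satisfying $\varphi$. Sentences may likewise ask for $k$ incomparable
nodes. In this section, forests are $n$-equivalent if they agree on all such
statements in which the nesting depth of $\varphi$ and all the numbers $k$ are at
most $n$.

Lemma~\ref{lem:squash} has the same proof. Lemma~\ref{lem:subst} holds with a
loss of rank: for each $n$ there is $n'$, independent of the alphabet, such that
$n'$-equivalence in the hypotheses gives $n$-equivalent results. The new case in
the induction on formulas is $\EF^k\varphi$. A largest antichain of
$\varphi$-nodes is formed by the lowest ones. Their origins form an antichain,
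and the contribution of each origin is determined, up to $k$, by its type. So it
suffices to count the origins of each type up to $k$, which $\EF^k$ can do.

The loss of rank is harmless. For a given target rank, Section~\ref{sec:correct}
nests only a bounded number of substitutions, so we can start from families of
higher rank.

\subsection{Changes to the algorithm}
First, an instance may be declared \emph{linear}. Its admissible forests are then
those with exactly one live leaf. The input instance is not linear.

Second, the sets $S$ are replaced by \emph{patterns}
$\mu:A\cup P\to\mathbb N\cup\{\infty\}$. In a linear instance, patterns must have
total multiplicity one on $P$. Let $F_{\mu,k}$ consist of the flat forests with
exactly $\mu(a)$ leaves $a$ when this number is finite, and at least $k$
otherwise. Put $\Sigma\mu=\bigcap_{k\ge1}\rho(F_{\mu,k})$. This value is realized
by the family $F_{\mu,k}$, which has rank $k$.

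If $c$ is the sum of the finite entries of $\mu$, then
\begin{equation}\label{eq:pump}
\Sigma\mu=\rho(F_{\mu,k})\qquad\text{for }k\ge(c+1)(|Q|+1).
\end{equation}
Indeed, each letter of infinite multiplicity occurs more than $|Q|$ times in some
factor that has no letters of finite multiplicity. Any run has a cycle through
that letter within the factor, and the cycle can be repeated. In particular,
$\Sigma\mu$ is computable.

Let $d=|A|+|R|$, $m_0=2$ and $m_{i+1}=(dm_i+1)(|Q|+1)$. Given a flat forest $f$,
take the first $i\le d$ such that no letter has its multiplicity in
$[m_i,m_{i+1})$. Let $\mu_f$ record the multiplicities below $m_i$ exactly, and
the others as $\infty$. By \eqref{eq:pump}, the map $f\mapsto\Sigma\mu_f$ is a
bound. In (R2) and in the definition of $A_G$ we use the finitely many patterns
whose finite entries are below $m_d$, with the support of $\mu$ in the role of
$S$.

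Third, a component $G$ is \emph{branching} if one of these patterns has
$\Sigma\mu\in G$ and total multiplicity at least two on $G$. If $G$ is not
branching, then $(B_G,A_G,G)$ and the instances in \eqref{eq:top} are declared
linear. Pure forests then have exactly one $G$-leaf. In a linear instance no
component is branching.

\subsection{Changes to the proofs}
For completeness, note that purity can still be tested, using $\EF^2$, and that
all the squashing steps preserve linearity. In Step 2, suppose that $G$ is not
branching and $\Sigma\mu_f\in G$. Then $f$ has exactly one letter from $G$, so the
original subtree has exactly one $G$-leaf and is again pure. Nothing else
changes.

For correctness, if $G$ is branching we add one more family to the construction
of $\Lambda$. It is built like the family for a letter of $A_G$, from a pattern
that witnesses branching, with every letter $g\in G$ replaced by $C_g$. One of
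two cases now holds in Section~\ref{sec:game}:
\begin{itemize}
\item $\lambda$ has at least two leaves $*$; or
\item each of $\lambda$, $u$ and $u'$ has exactly one.
\end{itemize}
Indeed, if $\lambda$ has only one, then $G$ is not branching and each $c_g$ has
only one.

We need only the last assertion of Lemma~\ref{lem:deep}. Take $N=(n+1)^2$. Let
$y,y'$ be $j$-linked with $j>n$, and let $z_1,\dots,z_k$ be an antichain below
$y$ with $k\le n$. We find an antichain $z'_1,\dots,z'_k$ below $y'$ such that
each $z_i'$ is $(j-n-1)$-linked to $z_i$.

In case (c), copy the antichain. In case (a), copy those $z_i$ that are in the
common part. If other $z_i$ remain, the copied ones are not ancestors of the
hole, so they are incomparable with the whole hole part. In cases (a) and (b), it
remains to match nodes below $x_j$ inside one $j$-store.

If $\lambda$ has two leaves $*$, the store contains $k$ pairwise incomparable
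$(j-n)$-stores. Apply the claim of Section~\ref{sec:game} to each $z_i$ in a
separate one.

Otherwise, the store consists of $n+1$ successive copies of $\lambda$ followed by
$\lambda^{j-n-1}$. Each $z_i$ is of one of three kinds:
\begin{itemize}
\item a node in the final copy of $\lambda^{j-n-1}$, which we match with the
corresponding node of the store;
\item a leaf outside that copy, which we match with a leaf of the same label in
the $i$-th copy of $\lambda$;
\item an inner node outside that copy, which we match with a node of the same
label in the $(n+1)$-st copy of $\lambda$.
\end{itemize}
There is at most one node of the third kind, and it excludes the first kind. So
the chosen nodes form an antichain.

Ancestors are matched as before. By induction, $(n+1)i$-linked nodes agree on all
formulas of depth $i$ with superscripts at most $n$. Antichains in the whole
forest are matched as in case (a), so $t$ and $t'$ are $n$-equivalent. This proves
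Theorem~\ref{thm:main} for the logic with counting.

\section{Unary queries}\label{sec:queries}

We return to $\TL$. The last two results use the algorithm of
Section~\ref{sec:algo} with values that carry more information.

\subsection{Richer values}\label{sec:rich}
Let a finite poset $\Pi$ with meets take the place of $R$. Suppose that each
nonempty set $K$ of forests with letters from $\Pi$ has values
$\val_n(K)\in\Pi$, for $n\geq1$, which increase with $K$ and decrease with $n$.

A family $K$ of rank $n$ \emph{realizes} $\sigma$ if $\sigma\le\val_n(K)$. A
function $\pi$ is a \emph{bound} on $F$ if, for some $n$, it is constant on each
$n$-equivalence class $K$ of $F$, with a value at least $\val_n(K)$. The meet of
two bounds is a bound. So far we have had $\val_n(K)=\rho(K)$.

Lemma~\ref{lem:deep}, and the equivalence of all $y$-forests, do not depend on
values. The rest of Sections~\ref{sec:correct} and~\ref{sec:complete} uses only
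the following facts.
\begin{enumerate}[(V1)]
\item If $K$ and $K'$ have rank $n$ and $K'$ realizes $p$, then $K[p\mapsto K']$
realizes whatever $K$ does.
\item The values $\val_n(\{b\sigma\})$ and $\val_n(F_S)$ are computable and
independent of $n$. They are used as $b(\sigma)$ and $\Sigma S$. Also,
$\val_n(\{\sigma\})=\sigma$.
\item Bounds compose, and if $\pi$ is a bound then so is $bt\mapsto b(\pi(t))$.
\item The set $\Top(G)$ is computable, and each $y\in\Top(G)$ belongs to
$\Sat(B\setminus\{b\},A_G,G\cup b(\Top(G)))$ for all $b\in B$. There is a bound on
the pure forests into $\Top(G)$. The $y$-forests realize $y$.
\end{enumerate}
Whenever these hold, Propositions~\ref{prop:correct} and~\ref{prop:complete} hold
for $\Pi$. In checking (V4) we may use both propositions for smaller $B$.

\subsection{Values for queries}
A regular unary query is given by an automaton that reads trees with one marked
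node. It has additional values $\rho(a^\bullet)$ and maps $b^\bullet$ for the
marked labels. Queries are \emph{separable} if there are formulas, one containing
each query, that no node satisfies simultaneously. The formulas do not see the
mark.

Let $\Pi$ consist of the pairs $(r,M)$, where $r\in R$ and $M\subseteq R$ is
nonempty and downward closed. Pairs are ordered componentwise. An input leaf $a$
becomes $(\rho(a),\down\rho(a^\bullet))$.

A \emph{position} is an inner node, or a leaf $(r,M)$ together with some
$m\in M$. Its value is obtained by evaluating the forest with $b^\bullet$ or $m$
at the position, and with first components at the other leaves. Its $n$-type is
that of its node, together with $m$ in the case of a leaf. Put
$\val_n(K)=(\rho(K),M)$, where $\rho$ uses first components, and $m\in M$ if $m$
is contained in the union of the values of the positions in $K$ of one $n$-type.

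For (V1), cover $m$ by positions of one type in $K$. If they are leaves $p$ with
chosen element $m'$, cover $m'$ by positions of one type in $K'$. By
Lemma~\ref{lem:subst}, the resulting positions have a common type.

For (V2), positions with the same label and the same chosen element have the same
type in all the forests concerned.

For (V3), map a position inside a squashed subtree $s$ to the new leaf $\pi(s)$.
As its element, choose the union of the values of all positions of the same type
in the class of $s$, at the rank of $\pi$. This can only increase the value. By
Lemma~\ref{lem:squash}, the type of the new position is determined by the type of
the old one at a higher rank. The same argument applies to the forest below a
root $b$.

For (V4), define $\Top(G)$ by \eqref{eq:top}, where the second component of $Y$
groups the positions of pure forests by label and chosen element only. The
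constant $Y$ is a computable bound, so the proof of Lemma~\ref{lem:pure} applies.

It remains to show that the $y$-forests realize $y=(r,M)$. The argument for $r$ is
unchanged. Cover $m\in M$ by positions of one type in $T_y$. If these are ports,
cover their chosen element by positions with one label in pure forests. If we
have now arrived at leaves $g\in G$, cover their chosen element by positions of
one type in $E_g$. This gives positions in $y$-forests whose values cover $m$.

These positions all have the same $n$-type. To see this, fix a pure forest $s_0$
that contains every label of every pure forest. Change the content of each port
to $s_0$, one port at a time. If the position lies outside that port, its type is
preserved by Lemma~\ref{lem:deep}(i). If it lies inside, move its origin to a
fixed node of $s_0$ with the same label, and use Lemma~\ref{lem:deep}(ii). Now
Lemma~\ref{lem:subst} applies.

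In a tree, the $(n+2)$-type of any node determines the $n$-equivalence class of
the tree. Hence the queries are inseparable if and only if $\Sat$ returns a pair
$(r,M)$ in which some $m\in M$ contains an accepting pair of each automaton. This
proves item (3) of Theorem~\ref{thm:main}.

\section{Two-variable logic}\label{sec:fo2}

The \emph{strong $n$-type} of a node is defined like its $n$-type, but with a
third set at each step, for the nodes incomparable with it. By the usual
translation of two-variable logic into modal logic \cite{EVW}, a language is
definable in $\FO$ if and only if, for some $n$, membership depends only on the
set of strong $n$-types that occur. The words ``type'', ``equivalent'' and
``family'' keep their meaning for $\TL$.

Two-variable logic can be relativized to a subtree only when that subtree is
uniquely identified. Inside a subtree that has a twin, it sees no more than
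$\TL$. We therefore run the algorithm for $\TL$, and record for each class the
values of its two-variable subclasses.

\subsection{Profiles and views}
Let $\Pi$ be the set of \emph{profiles}, that is, of nonempty downward closed
subsets of $R$, ordered by inclusion. An input leaf $a$ becomes $\down\rho(a)$. A
\emph{decoration} of a forest chooses at each leaf an element of its label. A
decorated forest has a value in $R$, computed from these elements.

A leaf is \emph{$j$-unique} if no other node has its strong $j$-type. This is
determined by its strong $(j+1)$-type. The \emph{$n$-view} of a decorated forest
consists of the set of its strong $n$-types and of the decorations of its
$(n-1)$-unique leaves, indexed by their strong types. Let $m\in\val_n(K)$ if $m$
is contained in the union of the values of the decorated members of $K$ with one
$n$-view.

Once (V1)--(V4) are established, the input languages are inseparable in $\FO$ if
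and only if some returned profile has an element that contains an accepting pair
of each automaton.

Fact (V2) holds because, for flat forests and for the tree $b\sigma$, the
$1$-view determines all views. The next lemma gives (V1).

\begin{lem}\label{lem:viewsubst}
Let two decorated forests have the same $n$-view. Replace their leaves by
decorated forests, so that leaves with the same label receive $n$-equivalent
forests, and leaves with the same label and decoration receive forests with the
same $n$-view. Then the results have the same $n$-view.
\end{lem}
\begin{proof}
For $j\le n$, the \emph{$j$-signature} of a node $z$ with origin $x$ consists of:
\begin{itemize}
\item the strong $j$-type of $x$;
\item if $x$ is a leaf, the $j$-type of $z$ in the inserted forest;
\item if $j\geq1$ and $x$ is a $(j-1)$-unique leaf, also the strong $j$-type of $z$
in the inserted forest.
\end{itemize}
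If two origins have the same strong $j$-type, they give rise to the same
$j$-signatures. Indeed, if they are $(j-1)$-unique leaves, they have the same
decoration.

We show that the $j$-signature determines the strong $j$-type. Let $z,z'$ have the
same $(j+1)$-signature and origins $x,x'$, and let $w$ be another node in the
forest of $z$. We need a node with the $j$-signature of $w$ that is related to
$z'$ as $w$ is to $z$.

If the origin of $w$ is not $x$, match that origin first and use the remark
above. If the origin is $x$ and $x$ is $j$-unique, use the strong types in the
inserted forests. Otherwise neither $x$ nor $x'$ is $j$-unique, and only ordinary
types need to be matched. If $w$ is comparable with $z$, do this in the forest
inserted at $x'$. If not, do it in the forest inserted at another leaf with the
strong $j$-type of $x'$.

So the results have the same strong $n$-types. Finally, let $z$ be an
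$(n-1)$-unique leaf of one result. Then its origin is $(n-1)$-unique, and $z$ is
$(n-1)$-unique in its inserted forest, since otherwise another node would have
the same $(n-1)$-signature. The corresponding inserted forest on the other side
has the same view, so the decorations agree.
\end{proof}

\begin{lem}\label{lem:viewsquash}
Squash $t$ according to a bound $\pi$, at an antichain defined in $\FO$. Each
decoration of $t$ induces a decoration of $\hat t$ whose value is at least as
large. For every $n$ there is $n'$ such that the $n'$-view of $t$ determines the
$n$-view of $\hat t$.
\end{lem}
\begin{proof}
Decorate the leaf that replaces $s$ with the union of the values of the decorated
trees in the domain of $\pi$ that have the same view as $s$, at the rank of
$\pi$. This union belongs to $\pi(s)$.

The new labels are definable as in Lemma~\ref{lem:squash}, so the strong types of
$\hat t$ are obtained by relativization. A unique leaf of $\hat t$ corresponds to
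a single definable node of $t$. Formulas can be relativized to the subtree of
that node, and a leaf that is unique in this subtree is unique in $t$ at a higher
rank. So the view of the subtree, and hence the decoration of the leaf, is
determined by the view of $t$.
\end{proof}

This gives (V3); the forest below a root $b$ is handled in the same way. It
remains to define $\Top(G)$ and prove (V4). Fix a component $G$ with $B_G=B$.

\subsection{Stems}
A \emph{layer} is a context $f+b\Box+f'$, where $b\in B$ and $f,f'$ are possibly
empty sequences of letters from $A_G$. Let $\Y$ be a set of profiles, used as
ports. A \emph{stem} is a forest $qf$ in which
\begin{itemize}
\item $q$ is a possibly empty product of layers, and
\item $f$ is a flat forest over $A_G$, $G$ and the ports, which either has at
least two live leaves, or has just one and that one is in $G$.
\end{itemize}
Let $\Lin(\Y)$ be the limit of the decreasing sequence of profiles
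$\val_n(\text{stems})$.

\begin{lem}\label{lem:stems}
The profile $\Lin(\Y)$ is computable.
\end{lem}
\begin{proof}
We follow the algorithm for words in \cite{PZ18}. The value of a decorated
context lies in the finite monoid $U$ of union-preserving maps $R\to R$. Views of
contexts are defined by treating the hole as a leaf. For a set $\Gamma$ of labels,
let $[\Gamma]\in U$ be the union of the values of all decorated products of layers
with labels in $\Gamma$, including the empty product.

Let $W$ be the least set of pairs $(\Gamma,u)$ with these properties:
\begin{itemize}
\item it contains $(\emptyset,\mathrm{id})$;
\item for each $1$-view of a single layer, it contains the label set of that view
paired with the union of the values of the layers with that view;
\item with $(\Gamma,u)$ and $(\Gamma',u')$, it contains $(\Gamma\cup\Gamma',uu')$;
\item with $(\Gamma,e)$ and $(\Gamma,f)$, it contains
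$(\Gamma,e^\omega[\Gamma]f^\omega)$, where $\omega$ denotes the idempotent power.
\end{itemize}
This set is computable. We prove two statements about decorated products of
layers with label set exactly $\Gamma$.

\smallskip\noindent\emph{(a) If $(\Gamma,u)\in W$, then for every $n$, $u$ is
contained in the union of the values of the products with some one $n$-view.}

For a single layer, the $1$-view determines all views. Products are handled by
Lemma~\ref{lem:viewsubst}. For the last rule, take a multiple $k>n$ of $\omega$.
By Lemma~\ref{lem:viewsubst}, it suffices to show that if $p,p'$ have label set
$\Gamma$, then the $n$-view of $p^kq\,p'^k$ does not depend on the product $q$
over $\Gamma$.

Write a product of layers as a word, listing for each layer its side leaves and
then its inner label, and ending with the hole. The tree relations are definable
without quantifiers from the labels and the order of this word.

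Call a position $j$-central if it comes after the first $j$ copies of $p$ and
before the last $j$ copies of $p'$. As in \cite{TW}, two positions have the same
two-variable $j$-type if they are the same position outside $q$, or if they are
$j$-central with the same label. Indeed, from $j$-central positions, a move to a
position that is not $j$-central is copied. Any other move is answered in the
$j$-th copy of $p$, or in the $j$-th last copy of $p'$. From equal positions, a
move into $q$ is answered in the copy of $p$ or $p'$ adjacent to $q$ on its far
side, and other moves are copied. Hence the strong $n$-types do not depend on
$q$, and no leaf of $q$ is $(n-1)$-unique.

\smallskip\noindent\emph{(b) For large $n$, the union of the values of the products
with any one $n$-view is contained in some $u$ with $(\Gamma,u)\in W$.}

We use induction on $\Gamma$. Cut the product greedily from the top into
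\emph{blocks}, each a shortest factor that contains all of $\Gamma$. Each cut is
definable from the previous one. For example, the first later layer containing a
side letter $a$ is found as the topmost inner node incomparable with an $a$-leaf
below the previous cut. As in Lemma~\ref{lem:viewsquash}, a view of high rank
therefore determines the views of any bounded number of blocks.

A block is a product with a smaller label set followed by one layer, so the
induction hypothesis covers it by a pair of $W$. The same holds for a remainder
that misses a label, and for blocks cut greedily from the bottom. If there are
fewer than $2|U|$ blocks, multiply these pairs.

Otherwise, the first $|U|$ blocks from the top and the first $|U|$ blocks from the
bottom are disjoint. Let $u_1,u_2,\dots$ and $v_1,v_2,\dots$ cover them. By the
pigeonhole principle, $u_1\cdots u_i=u_1\cdots u_ie^\omega$ for some $i$ and some
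$e=u_{i+1}\cdots u_j$ with $j>i$. Likewise $v_l\cdots v_1=f^\omega v_l\cdots v_1$
for some $l$ and some product $f$ of further $v$'s. The values are then contained
in $u_1\cdots u_i\,e^\omega[\Gamma]f^\omega\,v_l\cdots v_1$, which proves (b).

\smallskip
The view of a stem $qf$ is determined by the views of $q$ and $f$, and at a higher
rank it determines them. So $\Lin(\Y)$ is the downward closure of the set of all
$u(m)$, where $(\Gamma,u)\in W$ and $m$ is the union of the values of the allowed
flat forests with one $1$-view.
\end{proof}

\subsection{The fixpoint}
Let $Y\in R$ be the union of the values of all decorated pure forests. Let $\Y_0$
be the set of profiles contained in $\down Y$. Define $\Y_{i+1}$ as in
\eqref{eq:top}, but keep only the profiles contained in $\Lin(\Y_i)$. Let
$\Top(G)$ be the limit.

We first construct a bound into $\Top(G)$. Suppose that $\pi$ is a bound on the
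pure forests into $\Y_i$. In a pure forest, let $z$ be the lowest inner node that
has all the $G$-leaves below it. This node is definable in $\FO$. Use $\pi$ to
squash the inner children of $z$ into ports, or the inner roots if there is no
such $z$. The result is a stem. By Lemma~\ref{lem:viewsquash}, the constant
$\Lin(\Y_i)$ is a bound on the pure forests. Intersecting it with the bound from
the proof of Lemma~\ref{lem:pure} gives a bound into $\Y_{i+1}$.

It remains to show that the $\sigma$-forests realize $\sigma$, for each
$\sigma\in\Top(G)$. Fix $n\ge1$, and use the notation of
Section~\ref{sec:correct}. A \emph{level} is an expansion of a deep pure context
that has a $G$-leaf off its main path.

\begin{lem}\label{lem:collapse}
Let $p$ be a decorated product of $3n+1$ levels, and let $s,s'$ be decorated
expansions of pure forests. Then $ps$ and $ps'$ have the same $n$-view.
\end{lem}

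We first use this lemma to finish the proof. We consider decorated
$\sigma$-forests in which some disjoint subforests, each an expansion of a pure
forest, are marked as \emph{slots}. The \emph{nominal value} of such a forest is
computed by giving every slot the value $Y$. We prove the following by induction
on $i$.
\begin{quote}
For all $\sigma\in\Top(G)$ and $m\in\sigma$, there is a set of decorated
$\sigma$-forests with slots that have a common $n$-view, whose nominal values
cover $m$, and in which the context of each slot is a product of $i$ levels.
\end{quote}
For $i=0$, take any one decorated $\sigma$-forest and make all of it a slot. This
works because $m\subseteq Y$.

For the step, cover $m$ by decorated members of $T_\sigma$ with a common $n$-view.
The view tells whether their only live leaf is a port. If so, this port has a
fixed label $\sigma'$ and a fixed decoration $m'$, and
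$m'\in\sigma'\subseteq\Lin(\Top(G))$. In that case, replace the port by decorated
stems that have a common $n$-view and cover $m'$.

In every case, a forest that has a port now has another live leaf, and the path to
each port is deep. Replace each decorated port by the set given by the induction
hypothesis. Replace each decorated $G$-leaf by members of $E_g$ that have a common
$n$-view and cover its decoration. Lemma~\ref{lem:viewsubst} applies, because all
$\sigma'$-forests are $n$-equivalent for each $\sigma'$. The results are
$\sigma$-forests with a common $n$-view, their nominal values cover $m$, and each
slot has gained one level. This completes the induction.

Now take $i=3n+1$, and replace the contents of the slots, one at a time, by
arbitrary decorated expansions of pure forests. The results are still
$\sigma$-forests, and by Lemma~\ref{lem:collapse} they still have a common
$n$-view. Their true values cover the nominal ones, and hence cover $m$. This
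proves (V4), and completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
For $0\le j\le n$, let $w_j$ be the last node of the main path in level $3j+1$.
Let $t_j,t'_j$ be the forests below $w_j$ in $ps$ and $ps'$.

Let $j<n$. Level $3j+2$ makes the hole deep in $t_j$ and $t_j'$, and level $3j+3$
contains an expanded $G$-leaf that is incomparable with $w_{j+1}$. By
Lemma~\ref{lem:deep}, the forests $t_j,t'_j$ are $n$-equivalent, and each node of
$p$ has the same $n$-type in both. Moreover, every $n$-type that occurs in them
below $w_{j+1}$ also occurs in $s$, in $s'$, and in that expanded leaf.

Call two nodes \emph{$j$-close} if
\begin{itemize}
\item they are the same node of $p$; or
\item $j=0$ and they have the same label; or
\item $j\ge1$, both are below $w_j$, and they have the same $j$-type in $t_{j-1}$
or $t'_{j-1}$, each type being taken in the forest that contains the node.
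\end{itemize}
For $j<n$, nodes with the same $j$-type in $t_j$ or $t'_j$ are $j$-close, by
Lemma~\ref{lem:subst}. In particular, $j$-close nodes are $(j-1)$-close.

We show that $j$-close nodes $y,y'$ have the same strong $j$-type. Let $j\ge1$,
and let $z$ be another node in the forest of $y$. We need a $(j-1)$-close node
that is related to $y'$ as $z$ is to $y$.

Suppose first that $y$ and $y'$ are the same node of $p$. If $z$ is in $p$, take
$z$. Otherwise take an $n$-close node in the other hole part.

Suppose now that $y$ and $y'$ are below $w_j$. There are three cases.
\begin{itemize}
\item If $z$ is not below $w_j$, take $z$ itself.
\item If $z$ is below $w_j$ and comparable with $y$, match its $(j-1)$-type within
$t_{j-1}$ or $t'_{j-1}$, using the equality of the $j$-types of $y$ and $y'$.
\item If $z$ is below $w_j$ and incomparable with $y$, match that type in the
expanded leaf of level $3j$, which is incomparable with $y'$.
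\end{itemize}

Every node of either forest is $n$-close to a node of the other, so the strong
$n$-types agree. Every node of $s$ or $s'$ is $(n-1)$-close to a node of $p$. So
all $(n-1)$-unique leaves lie in $p$, where the decorations agree.
\end{proof}

\section{Closing remarks}\label{sec:closing}

We have decided separation for $\TL$, for its unary queries, for its extension
with counting, and for $\FO$. When a separator exists it can be found by
enumerating formulas, since every formula defines a regular language. The
following questions are not settled here.
\begin{itemize}
\item Is separation, or even definability, decidable once the child and parent
operators are added? With the sibling axes as well, this is the question for Core
XPath raised in \cite{Boj09}. Our recursion ends because each call loses an inner
label. With the child operator, a deep path would have to display neighbourhoods
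of unbounded radius, and we have no finite parameter to put in place of $|B|$.
\item What is the exact complexity in items (2) and (3) of
Theorem~\ref{thm:main}? We have proved only decidability.
\item The questions in \cite{Boj09} about counting and about $\FO$ ask for
identities. We give algorithms. Is there also a short list of identities, which
could be tested in polynomial time on the syntactic algebra?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BL} A.~Blumensath and J.~L\'edl. $\omega$-forest algebras and temporal
logics. arXiv:2203.13858.
\bibitem{Boj09} M.~Boja\'nczyk. Two-way unary temporal logic over trees.
\emph{Logical Methods in Computer Science} 5(3:5), 2009.
\bibitem{Boj17} M.~Boja\'nczyk. It is undecidable if two regular tree languages
can be separated by a deterministic tree-walking automaton. \emph{Fundamenta
Informaticae} 154, 2017.
\bibitem{CKS} A.~Chandra, D.~Kozen and L.~Stockmeyer. Alternation. \emph{Journal
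of the ACM} 28(1), 1981.
\bibitem{EVW} K.~Etessami, M.~Vardi and T.~Wilke. First-order logic with two
variables and unary temporal logic. \emph{Information and Computation} 179(2),
2002.
\bibitem{GS} J.~Goubault-Larrecq and S.~Schmitz. Deciding piecewise testable
separability for regular tree languages. In \emph{ICALP}, 2016.
\bibitem{Hen} K.~Henckell. Pointlike sets: the finest aperiodic cover of a finite
semigroup. \emph{Journal of Pure and Applied Algebra} 55, 1988.
\bibitem{JK} J.~C.~Jung and J.~Ko{\l}odziejski. The complexity of defining and
separating fixpoint formulae in modal logic. \emph{Logical Methods in Computer
Science} 22(3:6), 2026.
\bibitem{PRZ} T.~Place, L.~van Rooijen and M.~Zeitoun. Separating regular
languages by piecewise testable and unambiguous languages. In \emph{MFCS}, 2013.
\bibitem{PS} T.~Place and L.~Segoufin. Deciding definability in
$\mathrm{FO}^2(<_v,<_h)$ on trees. \emph{Logical Methods in Computer Science}
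11(3:5), 2015.
\bibitem{PZ16} T.~Place and M.~Zeitoun. Separating regular languages with
first-order logic. \emph{Logical Methods in Computer Science} 12(1), 2016.
\bibitem{PZ18} T.~Place and M.~Zeitoun. The covering problem. \emph{Logical
Methods in Computer Science} 14(3:1), 2018.
\bibitem{Sei} H.~Seidl. Haskell overloading is DEXPTIME-complete.
\emph{Information Processing Letters} 52(2), 1994.
\bibitem{TW} D.~Th\'erien and T.~Wilke. Over words, two variables are as powerful
as one quantifier alternation. In \emph{STOC}, 1998.
\end{thebibliography}

\end{document}
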